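\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,array}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dg}[1]{\ \textbf{#1:}~}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Large Affine and Projective Caps,\\ One Equation at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elsholtz and Lipnik constructed caps in $\mathrm{AG}(n,p)$ with growth $5^n$,
$7^n$, $9^n$, $10^n$ and $12^n$, up to explicit powers of $n$, for $p=11$, $17$,
$23$, $29$ and $41$. We give a short proof of their theorem that needs no
computer. A cap has to avoid several linear equations, and we show that, in
terms of exponential growth, avoiding all of them is no harder than avoiding the
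worst one. Each equation may therefore have its own digit set. This removes the
integer programming and matrix reduction of the original proof, and it raises
the last three bases to $10$, $11$ and $13$.
\end{abstract}

\section{Introduction and Overview}

A \emph{cap} is a set of points of which no three are collinear. For an odd
prime $p$, let $C_{n,p}$ be the largest size of a cap in
$\mathrm{AG}(n,p)=\Z_p^n$. Products of caps are caps, so the limit
$c_p=\lim_{n\to\infty}C_{n,p}^{1/n}$ exists by Fekete's lemma. This paper is
about lower bounds for five small primes.

\paragraph{Related Work.}
The caps of Bose~\cite{Bose} give $c_p\ge p^{2/3}$, and those of
Edel~\cite{Edel} give $c_p\ge(p^4+p^2-1)^{1/6}$. In the other direction,
Ellenberg and Gijswijt~\cite{EG} proved $c_p<p$.

Elsholtz and Lipnik~\cite{EL} improved on Edel's bound for
$p\in\{11,17,23,29,41\}$. Following Salem and Spencer~\cite{SS} and Elsholtz and
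Pach~\cite{EP}, they take vectors in which the digits of a set $D\subseteq\Z_p$
occur with prescribed frequencies. Their set $D$ has to work for all the
equations describing collinearity at once. They express this by integer programs
and develop two reduction procedures, one on digits and one on matrices. For
$p=23$ the bound they state rests on an integer programming solver. For $p=29$
and $p=41$ they list digit sets without carrying out the reductions.

\paragraph{Overview of our Work.}
We use two lemmas. Lemma~\ref{lem:chain} turns a suitably ordered list of
digits into a large set avoiding \emph{one} equation. It is a form of the
digit-reducibility of~\cite{EL}; for arithmetic progressions see also the
reducible sets of~\cite{EPS,ER}.

Lemma~\ref{lem:glue} combines unrelated solutions for the individual equations
into a cap, with no loss in the growth rate. Its idea comes from the theorem of
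Gargano, K\"orner and Vaccaro~\cite{GKV} on capacities of families of graphs.
There, blocks are linked so that the first difference between two words serves
one graph and the last difference serves another. We adapt this to triples and
to several directions. We know of no earlier application to caps.

A finite check remains, but it consists only of evaluating linear functions
modulo $p$, and all the values are printed in Section~\ref{sec:proof}. For
$p=11$ and $p=17$ our argument is essentially the one in~\cite{EL}, and the digit
set for $p=17$ is taken from there. The other three cases use
Lemma~\ref{lem:glue} and give larger caps; see Table~\ref{tab:comparison}. For
$p=23$, the exhaustive search reported in~\cite{EL} shows that a single digit set
cannot give a base above~$9$.

\begin{table}[ht]
\centering
\begin{tabular}{l|ccccc}
$p$ & $11$ & $17$ & $23$ & $29$ & $41$\\\hline
Edel & $4.95\ldots$ & $6.61\ldots$ & $8.09\ldots$ & $9.44\ldots$ & $11.89\ldots$\\
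Elsholtz and Lipnik & $5$ & $7$ & $9$ & $10$ & $12$\\
this paper & $5$ & $7$ & $\mathbf{10}$ & $\mathbf{11}$ & $\mathbf{13}$
\end{tabular}
\caption{Lower bounds for $c_p$.}\label{tab:comparison}
\end{table}

\section{Results and Construction}

We write $f(n)\gg g(n)$ if $f(n)/g(n)$ is bounded below by a positive constant
for large $n$. Part~(a) below is the main theorem of~\cite{EL}.

\begin{theorem}\label{thm:main}
\textup{(a)} We have
\[
C_{n,11}\gg\frac{5^n}{n^{1.5}},\quad
C_{n,17}\gg\frac{7^n}{n^{2.5}},\quad
C_{n,23}\gg\frac{9^n}{n^{3.5}},\quad
C_{n,29}\gg\frac{10^n}{n^{4}},\quad
C_{n,41}\gg\frac{12^n}{n^{5}},
\]
and hence $c_{11}\ge5$, $c_{17}\ge7$, $c_{23}\ge9$, $c_{29}\ge10$ and
$c_{41}\ge12$.

\textup{(b)} In fact, $c_{23}\ge10$, $c_{29}\ge11$ and $c_{41}\ge13$.
\end{theorem}

An affine cap remains a cap in the projective closure, which gives the following.

\begin{corollary}
The same bounds are valid for caps in $\mathrm{PG}(n,p)$.
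\end{corollary}

Three distinct points $x,y,z$ are collinear exactly if
\begin{equation}\label{eq:line}
z=x+\mu(y-x)
\end{equation}
for some \emph{ratio} $\mu\in\Z_p\setminus\{0,1\}$. Exchanging $y$ and $z$
replaces $\mu$ by $1/\mu$, and exchanging $x$ and $y$ replaces it by $1-\mu$. We
call the orbits of these two maps \emph{classes}. Every collinear triple thus
belongs to a class $\Lambda$, and its points can be labelled so that
\eqref{eq:line} holds with any prescribed $\mu\in\Lambda$. We call it a
\emph{$\Lambda$-triple}, and we call a set without $\Lambda$-triples
\emph{$\Lambda$-free}. A cap is a set that is $\Lambda$-free for every class.

If two points in \eqref{eq:line} coincide, then all three do. Therefore
\begin{equation}\label{eq:proj}
\text{a coordinate projection maps a $\Lambda$-triple to one point or to a
$\Lambda$-triple.}
\end{equation}

Let $D\subseteq\Z_p$ be a set of $m\ge3$ digits, two of which, $d_1$ and $d_2$,
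are distinguished. Group the vectors of $D^n$ according to how often each of the
other $m-2$ digits occurs, and let $S=S(D,d_1,d_2,n)$ be a largest group. In a
random vector, the frequency of a digit has mean $n/m$ and variance at most
$n/m$. By Chebyshev's inequality, at least half of the vectors have all their
frequencies within $\sqrt{2n}$ of $n/m$. These vectors lie in at most
$(2\sqrt{2n}+1)^{m-2}$ groups, so
\begin{equation}\label{eq:size}
|S(D,d_1,d_2,n)|\gg\frac{m^n}{n^{(m-2)/2}}.
\end{equation}

\section{Treating the Equations Separately}

\subsection{Chains as a Sufficient Condition}

A list $d_1,\dots,d_m$ of distinct digits is a \emph{$\Lambda$-chain} if for
every $j\ge3$ there is a ratio $\mu_j\in\Lambda$ such that
\begin{equation}\label{eq:chain}
\text{the map } u\mapsto d_j+\mu_j(u-d_j) \text{ sends no element of }
\{d_1,\dots,d_{j-1}\} \text{ into that set.}
\end{equation}

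\begin{lemma}\label{lem:chain}
If $D=\{d_1,\dots,d_m\}$ and $d_1,\dots,d_m$ is a $\Lambda$-chain, then
$S(D,d_1,d_2,n)$ is $\Lambda$-free.
\end{lemma}

\begin{proof}
Suppose that $S$ contains a $\Lambda$-triple. In each coordinate its three
entries are either all equal or all different; call coordinates of the second
kind active. Let $j$ be the largest index such that $d_j$ occurs in an active
coordinate. Then $j\ge3$. Label the points so that $z=x+\mu_j(y-x)$.

The digit $d_j$ occurs equally often in $x$, $y$ and $z$. This remains true when
the inactive coordinates are discarded, so $x_i=d_j$ for some active $i$. But
then $y_i,z_i\in\{d_1,\dots,d_{j-1}\}$ and $z_i=d_j+\mu_j(y_i-d_j)$,
contradicting \eqref{eq:chain}.
\end{proof}

\subsection{Combining the Classes}

\begin{lemma}\label{lem:glue}
Let $\gamma>1$. Suppose that for every class $\Lambda$ there are $\Lambda$-free
subsets of $\Z_p^k$ of size at least $(\gamma-o(1))^k$ as $k\to\infty$. Then
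$c_p\ge\gamma$.
\end{lemma}

\begin{proof}
Let $\Lambda_1,\dots,\Lambda_r$ be the classes and put $V=\Z_p^k$. For each $j$
take a $\Lambda_j$-free set $S_j\subseteq V$ of size at least
$M=(\gamma-o(1))^k$, and put
\[
K=\Bigl\lfloor\frac{p^k}{M}\log p^k\Bigr\rfloor+1=\bigl(p/\gamma+o(1)\bigr)^k.
\]
A given point is missed by $K$ independent random translates of $S_j$ with
probability at most $e^{-KM/p^k}<p^{-k}$. Hence some $K$ translates cover $V$.
Colouring each point by the first translate containing it, we obtain a map
$\varphi_j\colon V\to\Z/K\Z$ that is not constant on any $\Lambda_j$-triple.

Now let $N=k^{r+1}$. Regard a point $x\in\Z_p^N$ as an array of blocks
$x_a\in V$ indexed by $a\in\{1,\dots,k\}^r$, and put $x_a=0$ for all other
$a\in\Z^r$. With $e_1,\dots,e_r$ the unit vectors of $\Z^r$, consider the sums
\[
\Phi_b(x)=\varphi_1(x_{b-e_1})+\dots+\varphi_r(x_{b-e_r})\in\Z/K\Z,
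\qquad b\in\{1,\dots,k+1\}^r.
\]
By the pigeonhole principle, all of them are constant on some set
$T\subseteq\Z_p^N$ with
\[
|T|\ge p^N/K^{(k+1)^r}=(\gamma-o(1))^N.
\]

It remains to show that $T$ is a cap. Suppose that $x,y,z\in T$ form a
$\Lambda_j$-triple. Among the indices $a$ for which $x_a,y_a,z_a$ are not all
equal, choose one whose $j$th coordinate $a_j$ is largest, and put $b=a+e_j$. For
$l\ne j$, the index $b-e_l$ has $j$th coordinate $a_j+1$, so the $l$th summand of
$\Phi_b$ takes the same value at $x$, $y$ and $z$. So does $\Phi_b$ itself, and
therefore
\[
\varphi_j(x_a)=\varphi_j(y_a)=\varphi_j(z_a).
\]
This is impossible, since $x_a,y_a,z_a$ form a $\Lambda_j$-triple by
\eqref{eq:proj}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Table~\ref{tab:chains} lists all classes for the five primes and gives a chain
for each. Here $[a,b]$ stands for $a,a+1,\dots,b$, and $\pm d$ stands for $-d,d$.
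A subscript is the ratio $\mu_j$ used for the digits in its bracket. We first
deduce the theorem and then verify the table.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.1}
\begin{tabular}{c|c|l|l}
$p$ & length & class & chain\\\hline
11 & 5 & $2,6,10$ & $([0,4])_{-1}$\\
 & & $3,4,5,7,8,9$ & $(0,1,4,3,2)_{3}$\\\hline
17 & 7 & $2,9,16$ & $(1,9,13,0,2,4,8)_{-1}$\\
 & & $3,6,8,10,12,15$ & $(1,9,13,0,2,4,8)_{-2}$\\
 & & $4,5,7,11,13,14$ & $(1,9,8,13,2,4,0)_{7}$\\\hline
23 & 10 & $2,12,22$ & $([0,9])_{-1}$\\
 & & $3,8,11,13,16,21$ & $(4,13,6,3,22,7,19,16)_{13}\,(1,0)_{-2}$\\
 & & $4,6,9,15,18,20$ & $(5,13,22,10,4,2,9)_{-3}\,(18)_{9}\,(1,0)_{-3}$\\
 & & $5,7,10,14,17,19$ & $(2,4,22,21,15,8,16,7)_{7}\,(1)_{-4}\,(0)_{5}$\\\hline
29 & 11 & $2,15,28$ & $([0,10])_{-1}$\\
 & & $3,10,14,16,20,27$ & $([0,9],19)_{-2}$\\
 & & $4,8,11,19,22,26$ & $(\pm3,\pm13,\pm11,\pm9,0,\pm1)_{11}$\\
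 & & $5,6,7,23,24,25$ & $(\pm12,\pm8,\pm3,\pm4,\pm1,0)_{5}$\\
 & & $9,12,13,17,18,21$ & $(\pm9,\pm7,\pm6,\pm10,\pm1)_{9}\,(0)_{12}$\\\hline
41 & 13 & $2,21,40$ & $([0,12])_{-1}$\\
 & & $3,14,20,22,28,39$ & $([0,12])_{-2}$\\
 & & $4,11,15,27,31,38$ & $([-4,4],\pm16,\pm5)_{-3}$\\
 & & $5,9,10,32,33,37$ & $(\pm7,\pm11,\pm6,\pm14,\pm5,\pm1,0)_{-4}$\\
 & & $6,7,8,34,35,36$ & $(\pm12,\pm18,\pm4,\pm6,\pm10,\pm1,0)_{-5}$\\
 & & $12,16,18,24,26,30$ & $(\pm20,\pm19,\pm9,\pm3,\pm14,\pm1,0)_{12}$\\
 & & $13,17,19,23,25,29$ & $(\pm2,\pm11,\pm10,\pm17,\pm12,\pm1,0)_{13}$
\end{tabular}
\caption{One chain for each class.}\label{tab:chains}
\end{table}

\begin{proof}[\normalfont\textbf{Case $p\in\{11,17\}$}]
For each of these primes, all the chains are orderings of one set $D$ and begin
with the same two digits. By Lemma~\ref{lem:chain}, the set $S(D,d_1,d_2,n)$ is
$\Lambda$-free for every class, so it is a cap. Now \eqref{eq:size} with $m=5$
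and $m=7$ gives the first two bounds in~(a).
\end{proof}

\begin{proof}[\normalfont\textbf{Case $p\in\{23,29,41\}$}]
Let $m=10$, $11$ and $13$, respectively. By Lemma~\ref{lem:chain} and
\eqref{eq:size}, each class $\Lambda$ has $\Lambda$-free subsets of $\Z_p^k$ of
size at least $(m-o(1))^k$. Lemma~\ref{lem:glue} gives $c_p\ge m$, which is~(b).
In particular, $C_{n,p}\ge(m-1)^n$ for all large $n$, and this implies the last
three bounds in~(a).
\end{proof}

\paragraph{Verification of the Chains.}
Two observations shorten the check of \eqref{eq:chain}.

First, an initial interval $[a,b]$ is a chain with ratio $-h<0$ whenever
$(h+1)(b-a)<p$. Indeed, if $a\le u,v<d\le b$, then $(d-v)+h(d-u)$ lies strictly
between $0$ and $p$, so $v\ne d-h(u-d)$ in $\Z_p$. This covers every interval in
Table~\ref{tab:chains}.

Second, the digits preceding a pair $-d,d$ always form a set that is symmetric
about $0$. Changing signs shows that \eqref{eq:chain} for $d$ implies
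\eqref{eq:chain} for $-d$.

For every remaining digit $d_j$ with $j\ge3$, Table~\ref{tab:images} lists the
images of $d_1,\dots,d_{j-1}$ under $u\mapsto d_j+\mu_j(u-d_j)$. For example, the
entry \textbf{3:}~$5,8,6$ in its first row says that $u\mapsto3+3(u-3)$ sends
$0,1,4$ to $5,8,6$ modulo~$11$. In no case is an image one of
$d_1,\dots,d_{j-1}$. This completes the proof of Theorem~\ref{thm:main}.\qed

\begin{table}[ht]
\centering
\footnotesize
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|>{\raggedright\arraybackslash}p{12.8cm}}
$p$ & class of & \textbf{digit:} images of the earlier digits\\\hline
11 & 3 & \dg{4}$3,6$ \dg{3}$5,8,6$ \dg{2}$7,10,8,5$\\\hline
17 & 2 & \dg{13}$8,0$ \dg{0}$16,8,4$ \dg{2}$3,12,8,4$ \dg{4}$7,16,12,8,6$
  \dg{8}$15,7,3,16,14,12$\\
 & 3 & \dg{13}$3,4$ \dg{0}$15,16,8$ \dg{2}$4,5,14,6$ \dg{4}$10,11,3,12,8$
  \dg{8}$5,6,15,7,3,16$\\
 & 4 & \dg{8}$10,15$ \dg{13}$14,2,12$ \dg{2}$12,0,10,11$ \dg{4}$0,5,15,16,7$
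  \dg{0}$7,12,5,6,14,11$\\\hline
23 & 3 & \dg{6}$3,5$ \dg{3}$16,18,19$ \dg{22}$18,20,21,5$ \dg{7}$14,16,17,1,18$
  \dg{19}$8,10,11,18,12,1$ \dg{16}$21,0,1,8,2,14,9$
  \dg{1}$18,0,14,20,5,12,11,17$ \dg{0}$15,20,11,17,2,9,8,14,21$\\
 & 4 & \dg{22}$4,3$ \dg{10}$2,1,20$ \dg{4}$1,0,19,9$ \dg{2}$16,15,11,1,19$
  \dg{9}$21,20,16,6,1,7$ \dg{18}$16,19,8,15,7,12,6$
  \dg{1}$12,11,7,20,15,21,0,19$ \dg{0}$8,7,3,16,11,17,19,15,20$\\
 & 5 & \dg{22}$20,11$ \dg{21}$3,17,5$ \dg{15}$16,7,18,11$ \dg{8}$12,3,14,7,11$
  \dg{16}$10,1,12,5,9,6$ \dg{7}$18,9,20,13,17,14,1$
  \dg{1}$20,12,9,13,14,19,10,0$ \dg{0}$10,20,18,13,6,17,11,12,5$\\\hline
29 & 3 & \dg{19}$28,26,24,\dots,10$\\
 & 4 & \dg{13}$11,-10,-12$ \dg{11}$2,10,8,4,1$ \dg{9}$-7,1,-1,-5,-8,2,14$
  \dg{0}$\pm4,\pm2,\pm5,\pm12$ \dg{1}$-14,-6,-8,-12,14,-5,7,2,-10,8$\\
 & 5 & \dg{8}$-5,-1,-14$ \dg{3}$-14,-10,6,-1,2$ \dg{4}$11,-14,2,-5,-2,-1,-7$
  \dg{1}$-6,-2,14,7,10,11,5,-13,-9$ \dg{0}$\pm2,\pm11,\pm14,\pm9,\pm5$\\
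 & 9 & \dg{7}$8,-4,-3$ \dg{6}$-13,4,5,-14,14$ \dg{10}$13,1,2,12,11,3,4$
  \dg{1}$-2,-14,-13,-3,-4,-12,-11,-5,12$
  \dg{0}$\pm8,\pm3,\pm14,\pm4,\pm12$\\\hline
41 & 4 & \dg{16}$-6,-9,-12,-15,-18,20,17,14,11,-11$
  \dg{5}$-9,-12,-15,-18,20,17,14,11,8,-14,13,-6$\\
 & 5 & \dg{11}$1,-14,17$ \dg{6}$17,2,-8,-14,13$ \dg{14}$16,1,-9,-15,12,5,3$
  \dg{5}$12,-3,-13,-19,8,1,-1,10,4$ \dg{1}$-8,18,8,2,-12,-19,20,-10,-16,-15,9$
  \dg{0}$\pm13,\pm3,\pm17,\pm15,\pm20,\pm4$\\
 & 6 & \dg{18}$4,7,-7$ \dg{4}$2,5,-9,16,3$ \dg{6}$14,17,3,-13,15,16,-16$
  \dg{10}$-3,0,-14,11,-2,-1,8,-11,-13$
  \dg{1}$-16,-13,14,-2,-15,-14,-5,17,15,-3,11$
  \dg{0}$\pm19,\pm8,\pm20,\pm11,\pm9,\pm5$\\
 & 12 & \dg{19}$2,-10,14$ \dg{9}$-11,18,1,6,-2$ \dg{3}$14,2,-15,-10,-18,-7,13$
  \dg{14}$16,4,-13,-8,-16,-5,15,5,6$ \dg{1}$-5,-17,7,12,4,15,-6,-16,-15,-7,18$
  \dg{0}$\pm6,\pm18,\pm15,\pm5,\pm4,\pm12$\\
 & 13 & \dg{11}$6,17,12$ \dg{10}$18,-12,-17,-18,-4$
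  \dg{17}$16,-14,-19,-20,-6,8,-15$ \dg{12}$-6,5,0,-1,13,-14,4,-5,-13$
  \dg{1}$3,14,9,8,-19,-5,13,4,-4,-20,16$
  \dg{0}$\pm15,\pm20,\pm7,\pm16,\pm8,\pm13$
\end{tabular}
\caption{The complete check of \eqref{eq:chain}.}\label{tab:images}
\end{table}

\clearpage
\begin{thebibliography}{9}
\bibitem{Bose} R.~C. Bose, \emph{Mathematical theory of the symmetrical
factorial design}, Sankhy\=a \textbf{8} (1947), 107--166.

\bibitem{Edel} Y.~Edel, \emph{Extensions of generalized product caps}, Des.
Codes Cryptogr. \textbf{31} (2004), 5--14.

\bibitem{EG} J.~S. Ellenberg and D.~Gijswijt, \emph{On large subsets of
$\mathbb{F}_q^n$ with no three-term arithmetic progression}, Ann. of Math. (2)
\textbf{185} (2017), 339--343.

\bibitem{EL} C.~Elsholtz and G.~F. Lipnik, \emph{Exponentially larger affine and
projective caps}, arXiv:2211.09772 (2022).

\bibitem{EP} C.~Elsholtz and P.~P. Pach, \emph{Caps and progression-free sets in
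$\mathbb{Z}_m^n$}, Des. Codes Cryptogr. \textbf{88} (2020), 2133--2170.

\bibitem{EPS} C.~Elsholtz, L.~Proske and L.~Sauermann, \emph{New lower bounds
for three-term progression free sets in $\mathbb{F}_p^n$}, preprint (2024).

\bibitem{ER} C.~Elsholtz and A.~Roth, \emph{A tower of reducible sets and new
lower bounds for three-term progression-free sets in $\mathbb{F}_p^n$ and in the
integers}, arXiv:2611.40206 (2026).

\bibitem{GKV} L.~Gargano, J.~K\"orner and U.~Vaccaro, \emph{Capacities: from
information theory to extremal set theory}, J. Combin. Theory Ser. A \textbf{68}
(1994), 296--316.

\bibitem{SS} R.~Salem and D.~C. Spencer, \emph{On sets of integers which contain
no three terms in arithmetical progression}, Proc. Nat. Acad. Sci. U.S.A.
\textbf{28} (1942), 561--563.
\end{thebibliography}

\end{document}
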